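\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\ee}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\inte}{int}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[The BPB property for numerical radius in $C(K)$]{A characterization of the Bishop-Phelps-Bollob\'as property for numerical radius in $C(K)$ spaces}
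\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $C(K)$ has the Bishop-Phelps-Bollob\'as property for numerical radius if and only if every real contraction which almost fixes the constant function $\one$ is close to a Markov operator. In particular, the property does not depend on the scalar field. We verify this condition for all compact lines and all extremally disconnected compacta, and show that a dyadic compactum satisfies it exactly when it is metrizable.
\end{abstract}

\maketitle

\section{Introduction}

Guirao and Kozhushkina \cite{GK} defined the Bishop-Phelps-Bollob\'as (BPB) property for numerical radius and established it for $\ell_1$ and $c_0$. Its study in $C(K)$ spaces began with Avil\'es, Guirao and Rodr\'iguez \cite{AGR}. Their main theorem says that the real space $C(K)$ has the property when $K$ admits \emph{local compensation}. They verified this hypothesis for metrizable compacta, for one-point compactifications of discrete sets and for $[0,\omega_1]$. They remarked that their method reaches the intervals $[0,\aleph_n]$, leaving $[0,\aleph_\omega]$ undecided. They also asked whether every $C(K)$ has the property and whether local compensation is necessary for it \cite[Subsection~4.3, (a) and (b)]{AGR}.

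Garc\'ia, Maestre, Mart\'in and Rold\'an \cite{GMMR} later proved the version of the property for compact operators in all $C(K)$ spaces. For arbitrary operators, Kim, Lee, Mart\'in and Rold\'an \cite{KLMR} recently added the real space $\ell_\infty$ to the list of examples. They record both questions as open, and also the question whether $\beta\N$ admits local compensation. The BPB property for the operator norm is better understood. It holds for every pair $(C(K),C(S))$, by \cite{ABC} in the real case and by \cite{DR} in the complex case; these results refine the density theorems of \cite{JW} and \cite{GMR}. In that problem one may move the point of $S$ at which the norm is attained. For the numerical radius this is not allowed, because a Dirac measure has to be approximated in norm.

In this paper local compensation is replaced by a strictly weaker condition which is both necessary and sufficient, over either scalar field. The contents are as follows.

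In Section~\ref{s2} we define \emph{approximate compensation}. It means that a real operator $T$ with $\|T\|\le1$ and $\|T\one-\one\|$ small is close to a positive operator fixing $\one$. Our main result, Theorem~\ref{main}, states that this is equivalent to the BPB property for numerical radius of the real space $C(K)$, and also to that of the complex space.

In Section~\ref{s3} we prove that every compact line admits approximate compensation (Theorem~\ref{lines}). This covers all ordinal intervals, the double arrow space and the lexicographic cubes. The same theorem contains the three classes of \cite{AGR}, now with complex scalars as well. The tool is Kubiak's monotone insertion theorem \cite{Kub}, applied to distribution functions.

Section~\ref{s4} treats other compacta. Extremally disconnected spaces admit approximate compensation, while $\beta\N$ does not admit local compensation. For dyadic $K$, and so for compact groups, $C(K)$ has the property if and only if $K$ is metrizable. Thus both questions of \cite{AGR} have a negative answer. Finally, the theorem on lines does not extend to products of two lines, even if one factor is countable.

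\subsection*{Terminology}

Let $X$ be a real or complex Banach space, with closed unit ball $B_X$, unit sphere $S_X$ and space of operators $\mathfrak L(X)$. Put $\Pi(X)=\{(x,x^*)\in S_X\times S_{X^*}\colon x^*(x)=1\}$. The numerical radius of $T\in\mathfrak L(X)$ is $v(T)=\sup\{|x^*(Tx)|\colon (x,x^*)\in\Pi(X)\}$.

\begin{defi}\label{bpb}
$X$ has the \emph{BPB property for numerical radius}, with function $\eta\colon(0,1)\to(0,1)$, if the following holds. Whenever $0<\ee<1$, $v(T)=1$, $(x,x^*)\in\Pi(X)$ and $|x^*(Tx)|\ge1-\eta(\ee)$, one can find $T_0\in\mathfrak L(X)$ and $(x_0,x_0^*)\in\Pi(X)$ with
$$
v(T_0)=|x_0^*(T_0x_0)|=1,\qquad \max\{\|T-T_0\|,\|x-x_0\|,\|x^*-x_0^*\|\}\le\ee .
$$
\end{defi}

In \cite{AGR} the definition is written without the absolute values. Our proofs apply to that version too.

Compact spaces are Hausdorff and non-empty. We write $C(K,\R)$ or $C(K,\C)$ when the field matters. In both spaces $v(T)=\|T\|$ for every operator \cite{DMPW}. The symbols $\M(K)$, $\M^+(K)$ and $\PP(K)$ stand for the real, the non-negative and the probability regular Borel measures on $K$. We write $\la\mu,g\ra=\int g\,d\mu$, and $g\cdot\mu$ is the measure with density $g$ with respect to $\mu$. Spaces of measures carry the weak$^*$ topology, so \emph{continuous} always means $w^*$-continuous for measure-valued maps. For such a map $F$ on a compact space, put $\|F\|=\sup_t\|F(t)\|<\infty$. The formula $F(t)=T^*\delta_t$ identifies the operators on $C(K)$ isometrically with the continuous maps $K\to C(K)^*$. The maps into $\PP(K)$ correspond to the \emph{Markov operators}, that is, the positive operators fixing $\one$.

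\section{BPB property for numerical radius and approximate compensation}\label{s2}

Fix a compact space $K$. As in \cite{AGR}, let $W(K)$ consist of the continuous maps from $K$ to $B_{\M(K)}$. The \emph{defect} of $F\in W(K)$ is
$$
\dfc(F):=\sup_{t\in K}\big(1-F(t)(K)\big).
$$
It equals $\|T\one-\one\|$ for the associated operator $T$, and it vanishes exactly when $F$ takes its values in $\PP(K)$.

\begin{defi}
$K$ admits \emph{approximate compensation}, with function $\gamma\colon(0,1)\to(0,1)$, if for every $0<\ee<1$ and every $F\in W(K)$ with $\dfc(F)\le\gamma(\ee)$ there is a continuous $G\colon K\to\PP(K)$ such that $\|F-G\|\le\ee$.
\end{defi}

\begin{theo}\label{main}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $K$ admits approximate compensation;
\item[(ii)] $C(K,\R)$ has the BPB property for numerical radius;
\item[(iii)] $C(K,\C)$ has the BPB property for numerical radius.
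\end{enumerate}
If {\rm(i)} holds with function $\gamma$, then {\rm(ii)} and {\rm(iii)} hold with
$$
\eta(\ee)=\frac\ee2\min\Big\{\frac{\ee^2}{64},\frac{\gamma(\ee/6)}3\Big\}.
$$
In particular, $\eta(\ee)=\ee^3/128$ works when $\gamma(\ee)\ge\ee/3$ for all $\ee$.
\end{theo}

\begin{rem}\label{local}
Local compensation \cite[Definition~2.1]{AGR} asks that each $F\in W(K)$ have a \emph{compensation}: a map $G\in W(K)$ with $0\le G(t)\le F(t)^+$ and $G(t)(K)=\max\{F(t)(K),0\}$ for all $t$. Every $F\in W(K)$ satisfies
\begin{equation}\label{neg}
2\|F(t)^-\|=\|F(t)\|-F(t)(K)\le\dfc(F).
\end{equation}
If $\dfc(F)<1$ and $G$ is a compensation of $F$, then $\|G(t)-F(t)\|=2\|F(t)^-\|\le\dfc(F)$, and normalizing $G(t)$ moves it by at most $\dfc(F)$. So local compensation implies (i) with $\gamma(\ee)=\ee/2$. Hence Theorem~\ref{main} contains \cite[Theorem~2.2]{AGR}, where the function obtained is $(\ee/6)^4$.
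\end{rem}

The proof rests on two lemmas. The first says that the BPB property, which corrects an operator at one point at a time, can be used to reduce the defect on the whole of $K$.

\begin{lem}\label{reduce}
Suppose that $C(K,\R)$ or $C(K,\C)$ has the BPB property for numerical radius with function $\eta$. Let $0<\ee<1$ and let $F\in W(K)$ satisfy $\dfc(F)\le\min\{\eta(\ee),\ee\}$. Then for every $\tau>0$ there is $F'\in W(K)$ with $\dfc(F')\le\tau$ and $\|F-F'\|\le6\ee$.
\end{lem}

\begin{proof}
We have $1-\ee\le\|F\|\le1$. Let $T$ be the operator, over the field in question, associated with $F/\|F\|$. Then $v(T)=1$, $\|T^*\delta_t-F(t)\|\le\ee$ for all $t$, and $1-\dfc(F)\le T\one\le1$.

\emph{Step 1.} Fix $s\in K$. Apply Definition~\ref{bpb} to $T$ and $(\one,\delta_s)$, obtaining $T_0$ and $(f_0,\mu_0)$. Since $\|T_0f_0\|\le1$ and $|\la\mu_0,T_0f_0\ra|=\|\mu_0\|=1$, we have $|T_0f_0|=1$ $|\mu_0|$-almost everywhere. Also $\mu_0(\{s\})\ne0$, because $\|\mu_0-\delta_s\|<1$. Therefore $\theta:=(T_0f_0)(s)$ has modulus one, and
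$$
|\theta-1|\le\|T_0f_0-T\one\|+\|T\one-\one\|\le3\ee .
$$
Define $H_s\in W(K)$ by $H_s(t):=\re(\bar\theta f_0\cdot T_0^*\delta_t)$. Then $H_s(s)(K)=1$. As $F(t)$ is real,
$$
\|H_s(t)-F(t)\|\le|\theta-1|+\|f_0-\one\|+\|T_0-T\|+\|T^*\delta_t-F(t)\|\le6\ee .
$$

\emph{Step 2.} The open sets $U_s:=\{t\colon H_s(t)(K)>1-\tau\}$ cover $K$. Take a finite subcover $U_{s_1},\dots,U_{s_n}$ and a subordinate partition of unity $\varphi_1,\dots,\varphi_n$. The map $F'(t):=\sum_i\varphi_i(t)H_{s_i}(t)$ has the required properties.
\end{proof}

The second lemma takes the place of the parametric BPB theorem in \cite[Section~2]{AGR}. The scheme of cutting off, normalizing and gluing comes from there.

\begin{lem}\label{param}
Suppose that $K$ admits approximate compensation with function $\gamma$. Let $0<\ee<1$ and $\rho:=\min\{\ee^2/64,\gamma(\ee/6)/3\}$. Over either field, let $T\in\mathfrak L(C(K))$ with $\|T\|\le1$, let $f\in S_{C(K)}$, and put
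$$
f_0:=\frac f{\max\{|f|,1-\ee\}},\qquad a:=\re(\bar f\,Tf).
$$
Then $\|f_0\|=1$, $\|f-f_0\|\le\ee$, and there is $T_0\in\mathfrak L(C(K))$ such that $\|T_0\|\le1$, $\|T-T_0\|\le\ee$ and $T_0f_0=f_0$ on $\{a\ge1-\rho\}$.
\end{lem}

\begin{proof}
The assertions on $f_0$ are immediate. Put $F(t):=T^*\delta_t$, $E(t):=\overline{f(t)}\,f\cdot F(t)$ and $V:=\{a\ge1-2\rho\}$. The map $E$ is continuous, $|E(t)|\le|F(t)|$ and $\re E(t)(K)=a(t)$.

\emph{Step 1.} Let $t\in V$. The product $|f(t)|\int|f|\,d|F(t)|$ is at least $1-2\rho$, and both factors are at most $1$. Hence
\begin{equation}\label{e1}
1-|f(t)|\le2\rho,\qquad\int(1-|f|)\,d|F(t)|\le2\rho .
\end{equation}
Write $E(t)=h\cdot|E(t)|$ with $|h|=1$. The vector
$$
\big(\|\re E(t)\|,\|\im E(t)\|\big)=\int\big(|\re h|,|\im h|\big)\,d|E(t)|
$$
has Euclidean length at most $1$ and first coordinate at least $1-2\rho$. So
\begin{equation}\label{e2}
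\|\im E(t)\|\le2\sqrt\rho\le\ee/4 .
\end{equation}

\emph{Step 2.} Choose a continuous $\varphi\colon K\to[0,1]$ equal to $1$ on $V$ and to $0$ on $\{a\le1-3\rho\}$. The map $t\mapsto\varphi(t)\re E(t)+(1-\varphi(t))\delta_t$ belongs to $W(K)$ and has defect at most $3\rho\le\gamma(\ee/6)$. Thus there is a continuous $G\colon K\to\PP(K)$ with
\begin{equation}\label{e3}
\|G(t)-\re E(t)\|\le\ee/6\qquad(t\in V).
\end{equation}
Let $u:=\max\{0,1-(1-|f|)/\ee\}$. Then $0\le1-u\le\min\{1,(1-|f|)/\ee\}$, and $|f_0|=1$ on $\{u>0\}$. For $t\in V$, \eqref{e1} and \eqref{e3} give
$$
\la G(t),1-u\ra\le\frac\ee6+\frac{2\rho}\ee\le\frac\ee6+\frac\ee{32}<1 .
$$
Hence $G_1(t):=u\cdot G(t)/\la G(t),u\ra$ defines a continuous map $V\to\PP(K)$, and $\|G_1(t)-G(t)\|\le2\la G(t),1-u\ra$. With \eqref{e2} and \eqref{e3} we obtain
\begin{equation}\label{e4}
\|G_1(t)-E(t)\|\le\frac\ee3+\frac\ee{16}+\frac\ee6+\frac\ee4=\frac{13\ee}{16}\qquad(t\in V).
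\end{equation}

\emph{Step 3.} For $t\in V$ let $F_1(t):=f_0(t)\,\bar f_0\cdot G_1(t)$. This map is continuous, $\|F_1(t)\|\le1$ and $\la F_1(t),f_0\ra=f_0(t)$. The function $k:=f\bar f_0$ satisfies $|f|^2\le k\le1$, so $1-k\le2(1-|f|)$. Since $f_0(t)\bar f_0\cdot E(t)=k(t)\,k\cdot F(t)$, it follows from \eqref{e1} that
$$
\|F(t)-f_0(t)\bar f_0\cdot E(t)\|\le1-k(t)+\int(1-k)\,d|F(t)|\le8\rho\le\ee/8 .
$$
By \eqref{e4}, $\|F_1(t)-F(t)\|\le\ee$ on $V$.

Choose a continuous $\psi\colon K\to[0,1]$ equal to $1$ on $\{a\ge1-\rho\}$ and to $0$ on $\{a\le1-2\rho\}$. Put $F_0:=(1-\psi)F+\psi F_1$ on $V$ and $F_0:=F$ on $\{a\le1-2\rho\}$. These two closed sets cover $K$ and the definitions agree on their intersection, so $F_0$ is continuous. The associated operator is the required $T_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (ii) or (iii). We iterate the reduction of the defect, in the spirit of \cite{JW,ABC}. Given $0<\ee<1$, put $\ee_n:=2^{-n}\ee/6$ and $\gamma_n:=\min\{\eta(\ee_n),\ee_n\}$ for $n\ge1$. Let $F_1\in W(K)$ have defect at most $\gamma_1$. Lemma~\ref{reduce} yields inductively $F_{n+1}\in W(K)$ with $\dfc(F_{n+1})\le\gamma_{n+1}$ and $\|F_{n+1}-F_n\|\le2^{-n}\ee$. The uniform limit $G$ belongs to $W(K)$, has defect $0$, and satisfies $\|G-F_1\|\le\ee$. So (i) holds with $\gamma(\ee):=\gamma_1$.

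Now assume (i) and work over either field. Let $\rho$ be as in Lemma~\ref{param}, so that $\eta(\ee)=\ee\rho/2$. Suppose that $\|T\|=1$, $(f,\mu)\in\Pi(C(K))$ and $|\la\mu,Tf\ra|\ge1-\eta(\ee)$. Multiplying $T$ by a scalar of modulus one, we may assume $\la\mu,Tf\ra\ge1-\eta(\ee)$. Let $f_0$, $a$ and $T_0$ be given by Lemma~\ref{param}.

The measure $\lambda:=f\cdot\mu$ has total mass $1$ and norm at most $1$. Hence it is a probability, $|f|=1$ $|\mu|$-almost everywhere, and $\mu=\bar f\cdot\lambda$. Thus $\int(1-a)\,d\lambda\le\eta(\ee)$. As $a\le1$, the set $D:=\{a\ge1-\rho\}\cap\{|f|=1\}$ satisfies $\lambda(K\setminus D)\le\eta(\ee)/\rho=\ee/2$. Put $\mu_0:=\one_D\cdot\mu/\lambda(D)$. Then $\|\mu_0\|=1$ and $\|\mu-\mu_0\|=2\lambda(K\setminus D)\le\ee$. On $D$ we have $T_0f_0=f_0=f$, so
$$
\la\mu_0,T_0f_0\ra=\la\mu_0,f_0\ra=1 .
$$
Therefore $(f_0,\mu_0)\in\Pi(C(K))$ and $v(T_0)=1$, as required.
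\end{proof}

\section{Existence of approximate compensations for compact lines}\label{s3}

A \emph{compact line} is a linearly ordered set which is compact in its order topology. The aim of this section is the following result.

\begin{theo}\label{lines}
Let $K$ be a compact line, a metrizable compactum, or the one-point compactification of a topological sum of any family of such spaces. Then $K$ admits approximate compensation with $\gamma(\ee)=\ee/3$.
\end{theo}

Together with Theorem~\ref{main} it gives:

\begin{cor}
For every such $K$, both $C(K,\R)$ and $C(K,\C)$ have the BPB property for numerical radius with $\eta(\ee)=\ee^3/128$. This applies in particular to $K=[0,\alpha]$ for every ordinal $\alpha$.
\end{cor}

It helps to separate the space of parameters from the space carrying the measures. A compact space $S$ is \emph{monotonically normal} if to each pair $A\subseteq U$, with $A$ closed and $U$ open, one can assign an open set $H(A,U)$ which increases with both $A$ and $U$ and satisfies
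$$
A\subseteq H(A,U)\subseteq\overline{H(A,U)}\subseteq U .
$$
Linearly ordered spaces and metrizable spaces are monotonically normal \cite{HLZ}. We shall deduce Theorem~\ref{lines} from the next statement.

\begin{theo}\label{select}
Let $S$ be a monotonically normal compact space, and let $L$ be a compact line or a metrizable compactum. For every continuous $F\colon S\to\M(L)$ there is a continuous $G\colon S\to\M^+(L)$ such that, for all $s\in S$,
$$
G(s)(L)=\max\{F(s)(L),0\}\quad\text{and}\quad\|G(s)-F(s)\|\le4\|F(s)^-\| .
$$
\end{theo}

The distribution function of $F(s)$ lies between its largest non-decreasing minorant and its smallest non-decreasing majorant. We shall place the distribution function of $G(s)$ between the same two bounds, continuously in $s$. This turns out to be enough for the estimate in total variation.

\subsection{Monotone insertion}

The following lemma is due to Kubiak \cite{Kub}. A proof is included for completeness.

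\begin{lem}\label{insert}
Let $S$ be a monotonically normal compact space. To each pair of bounded real functions $f\le h$ on $S$, with $f$ upper and $h$ lower semicontinuous, one can assign a continuous function $\Lambda(f,h)$ with $f\le\Lambda(f,h)\le h$, in such a way that $\Lambda(f,h)\le\Lambda(\tilde f,\tilde h)$ whenever $f\le\tilde f$ and $h\le\tilde h$.
\end{lem}

\begin{proof}
Given rationals $p<q$, let $V:=H(\{f\ge q\},\{h>p\})$. Define $f'$ as $\max\{f,p\}$ on $\overline V$ and as $f$ elsewhere. Define $h'$ as $h$ on $V$ and as $\min\{h,q\}$ elsewhere. Then $f'$ is upper and $h'$ is lower semicontinuous, $f\le f'\le h'\le h$, and both $f'$ and $h'$ increase with $(f,h)$. If $f'\le k\le h'$, then $k\ge p$ on $\overline V$ and $k\le q$ off $V$. Consequently
\begin{equation}\label{pq}
\overline{\{k>q\}}\subseteq\{k\ge p\},\qquad\overline{\{k<p\}}\subseteq\{k\le q\}.
\end{equation}
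Perform this operation successively along a fixed enumeration of all rational pairs $p<q$. We get $f\le f_1\le f_2\le\dots\le h_2\le h_1\le h$. The function $k=\Lambda(f,h):=\sup_nf_n$ increases with $(f,h)$. It satisfies \eqref{pq} for all rational $p<q$, so it is continuous.
\end{proof}

\subsection{Measures on a line}

Let $L$ be a compact line. Put $I_a:=\{x\in L\colon x\le a\}$ and $J_b:=\{x\in L\colon x<b\}$. Every initial segment of $L$, including $\emptyset$ and $L$, has one of these forms. Let $\DD$ be the set of continuous non-increasing functions $L\to[0,1]$. For $a<b$ there is $g\in\DD$ with $g(a)=1$ and $g(b)=0$, by the ordered version of Urysohn's lemma \cite{Nac}. Since $\DD$ is closed under products and contains $\one$, its span is dense in $C(L,\R)$ by the Stone-Weierstrass theorem.

\begin{lem}\label{measure}
Let $m\ge0$, and let numbers $c(a,b)\in[0,m]$ be given for all $a<b$ in $L$, with $c(a,b)\le c(a',b')$ whenever $a\le a'$ and $b\le b'$. Then there is a unique $\nu\in\M^+(L)$ such that $\nu(L)=m$ and
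\begin{equation}\label{cond}
\nu(\inte I_a)\le c(a,b)\le\nu(\overline{J_b})\qquad\text{for all }a<b .
\end{equation}
\end{lem}

\begin{proof}
On $\M^+(L)$ the measure of an open set is lower semicontinuous and that of a closed set is upper semicontinuous. So each inequality in \eqref{cond} defines a closed subset of the compact set $\{\nu\in\M^+(L)\colon\nu(L)=m\}$. For existence it therefore suffices to satisfy \eqref{cond} for $a,b$ in a finite set $t_0<\dots<t_n$. Take the measure $\nu\ge0$ on this set with mass $m$ and $\nu(I_{t_i})=c(t_i,t_{i+1})$ for $i<n$. For $i<j$ we have
$$
\nu(I_{t_i})=c(t_i,t_{i+1})\le c(t_i,t_j)\le c(t_{j-1},t_j)=\nu(J_{t_j}),
$$
which implies the desired inequalities.

Let $\nu$ and $\nu'$ be two solutions, $g\in\DD$ and $y<x$. We claim that $\nu(\{g\ge x\})\le\nu'(\{g>y\})$. Pick $y<y'<x'<x$. The claim is clear if $\{g\ge x'\}=\emptyset$ or $\{g>y'\}=L$. Otherwise $\{g\ge x'\}=I_a$ and $\{g>y'\}=J_b$ with $a<b$, and
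$$
\nu(\{g\ge x\})\le\nu(\inte I_a)\le c(a,b)\le\nu'(\overline{J_b})\le\nu'(\{g>y\}).
$$
Letting $x\downarrow y$ and integrating over $y\in[0,1]$ gives $\la\nu,g\ra\le\la\nu',g\ra$. By symmetry and density, $\nu=\nu'$.
\end{proof}

For $\mu\in\M(L)$ and an initial segment $I$, put
$$
\ell_\mu(I):=\inf_{J\supseteq I}\mu(J),\qquad r_\mu(I):=\sup_{J\subseteq I}\mu(J),
$$
where $J$ runs over initial segments. Thus $\ell_\mu(I)\le\mu(I)\le r_\mu(I)$.

\begin{lem}\label{variation}
Let $\mu\in\M(L)$ and $\nu\in\M^+(L)$ satisfy $\ell_\mu(I)\le\nu(I)\le r_\mu(I)$ for every closed initial segment $I$. Then $\|\nu-\mu\|\le4\|\mu^-\|$.
\end{lem}

\begin{proof}
Each member of $\DD$, and hence of $C(L,\R)$, is a uniform limit of linear combinations of indicators of closed initial segments. So it suffices to show that
\begin{equation}\label{chain}
\sum_{i=1}^k|(\nu-\mu)(A_i\setminus A_{i-1})|\le4\|\mu^-\|
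\end{equation}
for every chain $\emptyset=A_0\subseteq\dots\subseteq A_k=L$ of closed initial segments. Let
$$
B:=\bigcup_{i=0}^k\,[\ell_\mu(A_i),r_\mu(A_i)]\subseteq\R,
$$
and write $|B|$ for its Lebesgue measure.

\emph{Step 1: $|B|\le\|\mu^-\|$.} Given $\tau>0$, choose initial segments $A_i'\subseteq A_i\subseteq A_i''$ with $\mu(A_i')>r_\mu(A_i)-\tau$ and $\mu(A_i'')<\ell_\mu(A_i)+\tau$. List all the $A_i'$ and $A_i''$ in increasing order, and let $z_0,\dots,z_n$ be their $\mu$-measures. A number in $[\ell_\mu(A_i)+\tau,r_\mu(A_i)-\tau]$ is smaller than one term of this list and larger than a later one. Hence it lies in some interval $[z_{j+1},z_j]$ with $z_{j+1}\le z_j$. The total length of these intervals is $\sum_j(z_j-z_{j+1})^+\le\|\mu^-\|$. So $|B|\le\|\mu^-\|+2(k+1)\tau$, and we let $\tau\to0$.

\emph{Step 2.} The function $p(x):=|B\cap(-\infty,x]|$ is non-decreasing and $1$-Lipschitz, with values in $[0,|B|]$. Put $x_i:=\mu(A_i)$ and $y_i:=\nu(A_i)$. The interval between $x_i$ and $y_i$ is contained in $B$, so $y_i-x_i=p(y_i)-p(x_i)$. The left side of \eqref{chain} is therefore at most
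$$
\sum_{i=1}^k|p(y_i)-p(y_{i-1})|+\sum_{i=1}^k|p(x_i)-p(x_{i-1})| .
$$
The first sum is at most $|B|$, because $(y_i)$ is non-decreasing. The second equals
$$
p(x_k)-p(x_0)+2\sum_{i=1}^k\big(p(x_{i-1})-p(x_i)\big)^+\le|B|+2\|\mu^-\| .
$$
Now \eqref{chain} follows from Step 1.
\end{proof}

\subsection{Construction}

\begin{proof}[Proof of Theorem~\ref{select}]
In Steps 1 and 2, $L$ is a compact line.

\emph{Step 1: definition of $G$.} Put $m(s):=\max\{F(s)(L),0\}$, and for $a,b\in L$ let
\begin{align*}
f_a(s)&:=\inf\{\la F(s),g\ra\colon g\in\DD,\ g(a)=1\},\\
h_b(s)&:=\sup\{\la F(s),g\ra\colon g\in\DD,\ g(b)=0\}.
\end{align*}
These functions are bounded, $f_a$ is upper semicontinuous and $h_b$ is lower semicontinuous. They increase with $a$ and $b$, respectively. Constant functions $g$ show that $f_a\le m$ and $h_b\ge0$. If $a<b$, some $g$ is admissible in both definitions, so $f_a\le h_b$. Using Lemma~\ref{insert}, define
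$$
c_s(a,b):=\min\big\{m(s),\max\{0,\Lambda(f_a,h_b)(s)\}\big\}\qquad(a<b).
$$
This number is continuous in $s$, increases with $(a,b)$, and lies between $f_a(s)$ and $h_b(s)$. Let $G(s)$ be the measure given by Lemma~\ref{measure} for $m(s)$ and $c_s$.

By uniqueness, the graph of $G$ is the set of all $(s,\nu)\in S\times\M^+(L)$ with $\nu(L)=m(s)$ and $\nu(\inte I_a)\le c_s(a,b)\le\nu(\overline{J_b})$ for all $a<b$. These are closed conditions on $(s,\nu)$. Since $G$ takes its values in a compact set, it is continuous.

\emph{Step 2: the estimate.} Fix $s$ and write $\mu:=F(s)$, $\nu:=G(s)$ and $c:=c_s$. If $\mu(L)<0$, then $\nu=0$ and $\|\mu\|\le2\|\mu^-\|$. Suppose that $\mu(L)\ge0$. For $g\in\DD$ we have $\la\mu,g\ra=\int_0^1\mu(\{g>x\})\,dx$, and each set $\{g>x\}$ is an initial segment. Hence
$$
\ell_\mu(I_a)\le f_a(s)\le c(a,b)\le h_b(s)\le r_\mu(J_b)\qquad(a<b).
$$
We check the hypothesis of Lemma~\ref{variation}. For $I=\emptyset$ and $I=L$ we have $\nu(I)=\mu(I)$. Let $I=I_t$ with $t<\max L$. If $t$ has an immediate successor $b$, then $I=J_b$ is clopen, and \eqref{cond} gives $\nu(I)=c(t,b)\in[\ell_\mu(I),r_\mu(I)]$. Otherwise, for each $b>t$ pick $a\in(t,b)$. Then
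\begin{gather*}
\nu(I)\le\nu(\inte I_a)\le c(a,b)\le r_\mu(J_b)\le r_\mu(I)+|\mu|((t,b]),\\
\ell_\mu(I)\le c(t,b)\le\nu(\overline{J_b})\le\nu(I)+\nu((t,b]).
\end{gather*}
By regularity, $(|\mu|+\nu)((t,b])\to0$ as $b\downarrow t$. So $\ell_\mu(I)\le\nu(I)\le r_\mu(I)$ in this case too, and Lemma~\ref{variation} gives the estimate.

\emph{Step 3: metrizable $L$.} We pass to the Cantor set $\mathcal C$, as in \cite[Section~3]{AGR}. By \cite[Theorem~5.6]{Pel} there are a continuous surjection $\varphi\colon\mathcal C\to L$ and a positive operator $u\colon C(\mathcal C,\R)\to C(L,\R)$ with $u(g\circ\varphi)=g$ for all $g\in C(L,\R)$. The adjoint $u^*$ and the image measure map $\varphi_*$ are positive and continuous, they preserve total mass, and $\varphi_*u^*$ is the identity. In particular $\|(u^*\mu)^-\|\le\|\mu^-\|$ for all $\mu\in\M(L)$. Since $\mathcal C$ is a compact line, Steps 1 and 2 apply to $u^*\circ F$ and give a map $G'$. Then $G:=\varphi_*\circ G'$ is as required.
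\end{proof}

\begin{proof}[Proof of Theorem~\ref{lines}]
Let $F\in W(K)$ and $d:=\dfc(F)\le\ee/3$. By \eqref{neg}, $4\|F(t)^-\|\le2d$ for all $t$. If $K$ is a line or is metrizable, apply Theorem~\ref{select} with $S=L=K$. The map $t\mapsto G(t)/F(t)(K)$ is continuous, takes its values in $\PP(K)$, and is within $2d+d\le\ee$ of $F$.

Now let $K=\{\infty\}\cup\bigcup_jK_j$ be the one-point compactification of a sum of such spaces $K_j$. Let $H_j$ witness the monotone normality of $K_j$. We may assume $H_j(\emptyset,U)=\emptyset$. Define $H(A,U)$ as the union of the sets $H_j(A\cap K_j,U\cap K_j)$, to which we add, if $\infty\in A$, the point $\infty$ and all $K_j$ contained in $U$. A closed set missing $\infty$ meets only finitely many $K_j$, and an open set containing $\infty$ contains all but finitely many. Hence $H$ shows that $K$ is monotonically normal.

Each $K_j$ is clopen, so Theorem~\ref{select} applies to $t\mapsto F(t)|_{K_j}$ and gives $G_j\colon K\to\M^+(K_j)$. Put $m(t):=\sum_j\max\{F(t)(K_j),0\}\le1$ and
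$$
G(t):=\sum_jG_j(t)+(1-m(t))\delta_\infty\in\PP(K).
$$
The function $\la G(\cdot),g\ra$ is continuous when $g$ is constant or vanishes off a single $K_j$. Such functions span a dense subspace, so $G$ is continuous. Finally,
$$
1-d\le F(t)(K)\le m(t)+F(t)(\{\infty\})\le\|F(t)\|\le1,
$$
and therefore $\|G(t)-F(t)\|\le4\|F(t)^-\|+d\le\ee$.
\end{proof}

\section{Beyond compact lines}\label{s4}

\subsection{Extremally disconnected spaces}

Gleason \cite{Gle} proved that every continuous map of a compact space onto an extremally disconnected compact space has a continuous section. This theorem is used in \cite{ADLM} to study the BPB property for the operator norm. Here it gives the following result, whose case of real $\ell_\infty$ is due to \cite{KLMR}.

\begin{pro}\label{stone}
Every extremally disconnected compact space $K$ admits approximate compensation with $\gamma(\ee)=\ee$. In particular, the real and complex spaces $\ell_\infty(\Gamma)$ and $L_\infty(\mu)$, with $\mu$ $\sigma$-finite, have the BPB property for numerical radius.
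\end{pro}

\begin{proof}
Let $F\in W(K)$ with $\dfc(F)\le\ee<1$. The set
$$
\{(t,\nu)\in K\times\PP(K)\colon\|\nu-F(t)\|\le\ee\}
$$
is compact. It projects onto $K$, since the probability $F(t)^+/\|F(t)^+\|$ is within $1-F(t)(K)$ of $F(t)$. A continuous section of this projection gives the required map $G$. The last assertion follows from Theorem~\ref{main}.
\end{proof}

The hypothesis of Theorem~\ref{main} is strictly weaker than that of \cite{AGR}, as we show next. The test measures $\delta_y+\delta_z-\delta_x$ are those of \cite[Section~4]{AGR}, where an argument of Kalenda links them with first countability.

\begin{pro}
$\beta\N$ does not admit local compensation.
\end{pro}

\begin{proof}
The space $S:=\beta(\N\times\N)$ is homeomorphic to $\beta\N$. Let $\pi_1,\pi_2\colon S\to\beta\N$ extend the coordinate projections. Fix a free ultrafilter $p\in\beta\N$ and put $F(t):=\delta_{\pi_1(t)}+\delta_{\pi_2(t)}-\delta_p$. Local compensation, applied to $F/3$, would give a continuous $G\colon S\to\PP(\beta\N)$ with $G(t)\le F(t)^+$. As $F$ is invariant under the exchange of coordinates, we may average and assume $G(n,m)=G(m,n)$. Note that $G(n,m)$ is concentrated on $\{n,m\}$, and that $G(t)=\delta_{\pi_1(t)}$ when $\pi_2(t)=p$.

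Let $B\subseteq\N$ with $B\notin p$. The set $Z:=\{t\in S\colon\pi_1(t)\in\overline B,\ G(t)(\overline B)\le1/2\}$ is compact and $p\notin\pi_2(Z)$. So some $A\in p$ is disjoint from $B$ and from $\pi_2(Z)$. Then
\begin{equation}\label{half}
G(n,m)(\{n\})>1/2>G(m,n)(\{m\})\qquad(n\in B,\ m\in A).
\end{equation}
Put $V_n:=\{m\in\N\colon G(n,m)(\{n\})>1/2\}$. The case $B=\{n\}$ of \eqref{half} shows that $V_n\in p$. For general $B\notin p$ and $m\in A$, it shows that $V_m\subseteq\N\setminus B$. Thus $(V_n)$ is a countable base of $p$, which is impossible for a free ultrafilter.
\end{proof}

\subsection{Dyadic spaces}

A compact space is \emph{dyadic} if it is a continuous image of a Cantor cube $2^\kappa$. Compact groups and products of metrizable compacta are classical examples. In this class the metrizability assumption of \cite{AGR} is necessary.

\begin{theo}\label{dyadic}
Let $K$ be dyadic. The real or complex space $C(K)$ has the BPB property for numerical radius if and only if $K$ is metrizable.
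\end{theo}

\begin{lem}\label{cube}
A compact space $K$ containing $2^{\omega_1}$ does not admit approximate compensation.
\end{lem}

\begin{proof}
Fix $0<p\le1/4$. We construct $F\in W(K)$ with $\dfc(F)\le2p$ such that $\|F-G\|>1$ for every continuous $G\colon K\to\PP(K)$.

\emph{Step 1.} Let $(A_\alpha)_{\alpha<\omega_1}$ be infinite subsets of $\N$ with pairwise finite intersections. Define $z_n\in2^{\omega_1}$ by $z_n(\alpha):=\one_{A_\alpha}(n)$. Let $e_\alpha$ denote the coordinate functions on $2^{\omega_1}$, and let $\lambda_n$ be the regular product probability with $\lambda_n(\{e_\alpha=1\})=p\,z_n(\alpha)$. Put
$$
\mu_n:=\lambda_n-p\,\delta_{z_n},\qquad\mu:=(1-p)\delta_0 .
$$
Given a finite $E\subseteq\omega_1$, for large $n$ at most one $\alpha\in E$ has $z_n(\alpha)=1$. For such $n$ the measures $\mu_n$ and $\mu$ have the same projection to $2^E$. Hence $\mu_n\to\mu$.

Take a sequence $(t_n)$ of distinct points of $K$ converging to a point outside it. Choose continuous $\varphi_n\colon K\to[0,1]$ with pairwise disjoint supports and $\varphi_n(t_n)=1$. Define
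$$
F(t):=\frac1{1+p}\Big(\mu+\sum_n\varphi_n(t)(\mu_n-\mu)\Big).
$$
For each $g\in C(K)$ the series $\sum_n\la\mu_n-\mu,g\ra\varphi_n$ converges uniformly, so $F$ is continuous. Moreover $\|F\|\le1$, $\dfc(F)\le2p$ and $\|F(t_n)-\lambda_n\|\le2p$.

\emph{Step 2.} Suppose that $G\colon K\to\PP(K)$ is continuous and $\|F-G\|\le1$. The probabilities $\nu_n:=G(t_n)$ converge to some $\nu\in\PP(K)$. Put $\sigma_n:=\nu_n\wedge\lambda_n$. Since $2-2\|\sigma_n\|=\|\nu_n-\lambda_n\|\le3/2$, we have $\|\sigma_n\|\ge1/4$.

The functions $e_\alpha-p\,z_n(\alpha)$ are pairwise orthogonal in $L_2(\lambda_n)$. So the bounded density $d\sigma_n/d\lambda_n$ is orthogonal to all but countably many of them. Hence there is a countable $\Gamma\subseteq\omega_1$ such that
$$
\sigma_n(\{e_\alpha=1\})=p\|\sigma_n\|\ge p/4\qquad(\alpha\notin\Gamma,\ n\in A_\alpha).
$$
Choose $k>4/p$ and distinct $\alpha_1,\dots,\alpha_k\notin\Gamma$. The sets
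$$
C_i:=\{x\in2^{\omega_1}\colon x(\alpha_i)=1\text{ and }x(\alpha_j)=0\text{ for }j\ne i\}
$$
are pairwise disjoint and closed in $K$. For large $n\in A_{\alpha_i}$, the functions $e_{\alpha_j}$ with $j\ne i$ vanish $\lambda_n$-almost everywhere, so $\nu_n(C_i)\ge\sigma_n(C_i)\ge p/4$. Therefore $\nu(C_i)\ge\limsup_n\nu_n(C_i)\ge p/4$ for each $i$. This contradicts $\nu(K)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dyadic}]
By Theorems~\ref{main} and~\ref{lines} and Lemma~\ref{cube}, we only need the known fact that a non-metrizable dyadic space contains $2^{\omega_1}$. For dyadic spaces of weight $\aleph_1$ this is a theorem of Hagler \cite{Hag}; see also \cite{Efi}. We recall the reduction to that case.

Let $q\colon2^\kappa\to K$ be a continuous surjection. Call a coordinate essential if two finitely supported points differing only at that coordinate have different images. By density, $q$ depends only on the essential coordinates, so there are uncountably many. Witnesses for $\aleph_1$ of them lie in a face $2^I\times\{0\}$ with $|I|=\aleph_1$. The image of this face is dyadic and has weight at most $\aleph_1$. It is not metrizable, because a continuous map from a cube to a metrizable compactum depends on countably many coordinates.
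\end{proof}

\subsection{Products of two lines}

Theorem~\ref{lines} covers lines and metrizable compacta, but it cannot be extended to their products.

\begin{theo}\label{product}
There are a compact line $L$ and a countable compact line $M$ such that $C(L\times M)$ fails the BPB property for numerical radius, over either field.
\end{theo}

For compact lines $X$ and $A$, let $X[A]$ be the compact line obtained by replacing each isolated point $s\in X$ with a copy $A_s$ of $A$. The sets $A_s$ are clopen and the natural map $X[A]\to X$ is continuous. Its fibre over a non-isolated point $s$ is a single point, also denoted by $s$. By compactness, a net converges to this point whenever its image converges to $s$.

\begin{lem}\label{nest}
For every integer $N\ge0$ there are compact lines $A,B,C$, with $B$ countable, and a continuous $F\colon A\times B\to\M(C)$ such that:
\begin{enumerate}
\item[(i)] $F(w)(C)=N$ and $\|F(w)^-\|\le1$ for all $w$;
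\item[(ii)] every continuous $G\colon A\times B\to\M^+(C)$ satisfies $\|G(w)-F(w)\|\ge N/4$ for some $w$.
\end{enumerate}
\end{lem}

\begin{proof}
For $N=0$ take one-point spaces and $F=0$. Suppose that $A,B,C,F$ work for $N$.

\emph{Step 1: construction.} Let $X$ be $[0,\omega_1]$ followed by a sequence decreasing to $a:=\omega_1$. Let $Y$ be $[0,\omega]$ followed by a sequence decreasing to $b:=\omega$. Let $Z$ be the line formed by $[0,\omega_1]$ and a reversed copy of $[0,\omega]$, with $a$ and $b$ identified to a point $z$. Define $x\colon X\to Z$ by $x(s):=\min\{s,a\}$ in the first part, and $y\colon Y\to Z$ by $y(t):=\min\{t,b\}$ in the second.

Put $Q:=Y[X]$ and define $j\colon X\times Y\to Q$ as follows: $j(s,t)$ is the copy of $s$ in $X_t$ if $t\ne b$, and $j(s,b):=b$. The map $j$ is continuous. It sends the pairs of isolated points bijectively onto the isolated points of $Q$, and all other pairs to non-isolated points.

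Let $A':=X[A]$ and $B':=Y[B]$, and let $C'$ be $Z$ followed by $Q[C]$. For isolated $s$ and $t$, call $A_s\times B_t$ a \emph{block}. Call it \emph{good} if $s>a$ or $t>b$. For $w\in A'\times B'$ lying over $(s,t)\in X\times Y$, put
$$
F_1(w):=\delta_{x(s)}+\delta_{y(t)}-\delta_z\in\M(Z).
$$
Define $F_2\colon A'\times B'\to\M(Q[C])$ as follows. On a good block it is a copy of $F$, with values in $\M(C_{j(s,t)})$. On any other block it is $N$ times a fixed Dirac measure on $C_{j(s,t)}$. Outside the blocks, $F_2(w):=N\delta_{j(s,t)}$. In every case $F_2(w)$ has mass $N$, has norm at most $N+2$, and is concentrated on the fibre over $j(s,t)$. This gives continuity at the points outside the blocks, and continuity on the blocks is clear.

Let $F':=F_1+F_2$. We have $F_1\ge0$ on good blocks and $F_2\ge0$ elsewhere, so (i) holds for $N+1$.

\emph{Step 2: proof of {\rm(ii)}.} Suppose that $G\colon A'\times B'\to\M^+(C')$ is continuous and $\|G(w)-F'(w)\|<(N+1)/4$ for all $w$. Let $G_1(w):=G(w)|_Z$ and
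$$
\Delta:=\{w\colon\|G_1(w)-F_1(w)\|\le1/4\}.
$$
The inductive hypothesis, applied on a good block $A_s\times B_t$ to $w\mapsto G(w)|_{C_{j(s,t)}}$, shows that $\Delta$ meets that block. Since $\Delta$ is compact, its image in $X\times Y$ is closed. Hence $\Delta$ contains $(a,b)$, a point $(u_\alpha,b)$ with $u_\alpha\in A_\alpha$ for each successor $\alpha<\omega_1$, and a point $(a,v_n)$ with $v_n\in B_n$ for each $n<\omega$. Thus
$$
G_1(a,b)(Z)\le\tfrac54,\quad G_1(u_\alpha,b)(\{x(\alpha)\})\ge\tfrac34,\quad G_1(a,v_n)(\{y(n)\})\ge\tfrac34 .
$$
We have $u_\alpha\to a$, and a convergent real net of order type $\omega_1$ is eventually constant. So there is a single $\alpha$ such that, for all $n$, the measures $G_1(u_\alpha,v_n)$ and $G_1(a,v_n)$ agree on the two clopen sets $Z$ and $\{y(n)\}$. By positivity,
$$
G_1(a,v_n)(Z)\ge\tfrac34+G_1(u_\alpha,v_n)(\{x(\alpha)\}).
$$
Letting $n\to\infty$ gives $\frac54\ge\frac32$, a contradiction.
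\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
Take $A^N,B^N,C^N,F^N$ from Lemma~\ref{nest} for $N\ge1$. Let $L$ and $M$ be the ordered sums $A^1+C^1+A^2+C^2+\cdots$ and $B^1+B^2+\cdots$, each with a last point added. Put $K:=L\times M$. Fix $m\in M$ and identify $C^N$ with $C^N\times\{m\}$, which is the range of a retraction $r$ of $K$.

Define $F$ as $F^N/(N+2)$ on the clopen set $A^N\times B^N$, and as a fixed Dirac measure elsewhere. Then $F\in W(K)$ and $\dfc(F)\le2/(N+2)$. If $G\colon K\to\PP(K)$ is continuous, Lemma~\ref{nest}(ii), applied to the restriction of $(N+2)\,r_*\circ G$ to $A^N\times B^N$, gives
$$
\|G-F\|\ge\frac N{4(N+2)}\ge\frac1{12}.
$$
As $N$ is arbitrary, $K$ does not admit approximate compensation, and Theorem~\ref{main} applies.
\end{proof}

\subsection{Some open problems}

The condition in Theorem~\ref{main} concerns operators. We have translated it into a topological characterization only for dyadic spaces.

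\begin{enumerate}
\item[(a)] Does every monotonically normal compact space admit approximate compensation? By Rudin's theorem \cite{Rud}, these are the continuous images of compact lines. Theorem~\ref{select} allows such spaces as parameters, but not as carriers of the measures.
\item[(b)] Does $\beta\N\setminus\N$ admit approximate compensation? Equivalently, does $\ell_\infty/c_0$ have the BPB property for numerical radius?
\end{enumerate}

\end{document}
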